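\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Sharp Decay Rates in the Transition Problem between\\ Arbitrary Rigid Motions of a Body in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body $\mathscr B$ in an unbounded Navier--Stokes liquid passes, during the time interval $(0,1)$, from one time-independent rigid motion to another. We show that the flow converges to the final steady state whenever the velocity of $\mathscr B$ stays small. Both motions may involve rotation, and the size of the acceleration is not restricted. The rate of convergence is governed by the thrusts of the two steady states. If these are parallel, the maximum norm of the perturbation is $O(t^{-1/2})$, which proves a conjecture of Galdi and Hishida. If they are not, this rate fails, and the exact order is $t^{-1/2+\kappa}$ with an exponent $\kappa>0$ determined by the final thrust. If both thrusts vanish, as in Finn's starting problem, the rate is $O(t^{-1})$, and this is optimal.
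\end{abstract}
\noindent{\small{\bf Mathematics Subject Classification.} 35Q30, 35B40, 76D05.}\smallskip\par
\noindent{\small{\bf Keywords.} Navier--Stokes flow past a body, transition problem, starting problem, Landau solution, optimal decay.}

\section{Introduction}
Does the flow around a body $\mathscr B$ that is accelerated from rest to a constant velocity settle down to the corresponding steady state? This is the starting problem of Finn \cite{Fi}. Galdi, Heywood and Shibata \cite{GHS} solved it for small velocities. Hishida and Maremonti \cite{HM} and Palma \cite{Pa} extended the result to weak solutions, and Takahashi \cite{Ta21} obtained the rate $t^{-3/4+\varepsilon}$ in the maximum norm. Weighted stability estimates around flows with a wake are due to Asami \cite{As}.

When $\mathscr B$ rotates, the steady flow may have no wake and belong only to the critical space $L^{3,\infty}$. The known $L^\infty$ rate around such flows is $t^{-1/2+\varepsilon}$, under a smallness condition depending on $\varepsilon$; see Koba \cite{Ko}, Takahashi \cite{Ta22}, and Galdi and Hishida \cite{GH21}.

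The work closest to ours is that of Galdi and Hishida \cite{GH} on the transition problem, in which the initial state is itself a nontrivial steady flow. They prove convergence with rate $t^{-1/2+\varepsilon}$ if the initial motion is a translation and the velocities are small in terms of $\varepsilon$ and of the acceleration profile. They leave open the case of an initially rotating body \cite[Remark 4.1]{GH}, and conjecture that their solution decays like $t^{-1/2}$ \cite[Remark 3.2]{GH}.

The aim of this paper is to settle both questions. We solve the transition problem between any two rigid motions, assuming only that the velocity of $\mathscr B$ stays below a constant depending on its shape. To each steady state we attach a vector, its \emph{thrust}, and we prove the following for the maximum norm of the perturbation.
\begin{center}
\begin{tabular}{ll}
initial and final thrust & decay\\ \hline
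not parallel & exactly of order $t^{-1/2+\kappa}$, $\kappa>0$\\
parallel (possibly zero) & $O(t^{-1/2})$, exact if they differ\\
both zero & $O(t^{-1})$, exact for two distinct translations
\end{tabular}
\end{center}
A translation has zero thrust, so the conjecture of \cite{GH} is true. Its natural extension to an initially rotating body is false.

The reason for this behavior is as follows. Far from the body, a steady state with thrust $b$ is close to the Landau solution $U^b$; see Korolev and \v Sver\'ak \cite{KS} and, for rotating bodies, \cite{FH,FGK}. The perturbation is then close to a self-similar solution of the equations perturbed around $U^b$. We take this idea from Kang, Miura and Tsai \cite{KMT}, who treated a fixed obstacle in $L^{q,\infty}$, $q<\infty$, with a bound $|x|^{-\eta}$ on the profile near the origin. The $L^\infty$ rate depends on whether this singularity is really present. We show that, under linearization at $U^b$, the constant solutions of the Stokes system turn into homogeneous solutions of slightly \emph{positive} degree in the direction of $b$, and of slightly \emph{negative} degree in the orthogonal directions. The latter occur in the profile precisely when the two thrusts are not parallel. The remainder is estimated with the linear theory of Hishida \cite{Hi18,Hi20} and the duality method of Yamazaki \cite{Y}. Initial rotation causes no difficulty because we subtract the final steady state only after the transition is over.

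Section \ref{formulation} formulates the problem, and Section \ref{result} contains the main theorem and some comments. In Section \ref{pre} we study the evolution operator, the steady states and the self-similar profile. The theorem is proved in Section \ref{proof}.

\section{Formulation of the Problem}\label{formulation}
Let $\Omega=\R^3\setminus\mathscr B$ be an exterior domain of class $C^2$. We assume that $\mathscr B$ lies in the unit ball $B_1$ and has the origin in its interior. In a frame attached to $\mathscr B$, its velocity is $V(x,t)=\gamma(t)+\omega(t)\times x$. Here $\gamma,\omega$ are any Lipschitz functions on $[0,\infty)$ with
\[
(\gamma,\omega)(0)=(\gamma_1,\omega_1),\qquad(\gamma,\omega)(t)=(\gamma_2,\omega_2)\quad(t\ge1).
\]
The flow obeys
\begin{equation}\label{NS}
\begin{gathered}
\partial_tv+(v-V)\cdot\nabla v+\omega\times v=\Delta v-\nabla p,\qquad\Div v=0\quad\text{in }\Omega,\\
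v=V\ \text{ on }\partial\Omega,\qquad v\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
For $i=1,2$, let $(v_i,p_i)$ be the small steady solution of \eqref{NS} for the constant motion $(\gamma_i,\omega_i)$; see Proposition \ref{steady}. The transition problem asks for a solution of \eqref{NS} with $v(0)=v_1$ such that
\[
w(t):=v(t)-v_2\to0\qquad(t\to\infty).
\]

In the $i$-th steady state, the body exerts on the liquid the force
\[
N_i=\int_{\partial\Omega}\mathbb T(v_i,p_i)\nu\,dS,\qquad\mathbb T(v,p)=\nabla v+(\nabla v)^\top-pI,
\]
where the unit normal $\nu$ points out of $\Omega$. We define the \emph{thrust} by
\begin{equation}\label{thrust}
b_i=\frac{N_i\cdot\omega_i}{|\omega_i|^2}\,\omega_i\quad\text{if }\omega_i\ne0\text{ and }\gamma_i\cdot\omega_i=0,\qquad b_i=0\quad\text{otherwise}.
\end{equation}
The two thrusts have to be compared in the same frame. The placement of $\mathscr B$ at time $t$ is $x\mapsto Q(t)x+\eta(t)$, where
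\[
Q'x=Q(\omega\times x),\quad\eta'=Q\gamma,\qquad Q(0)=I,\quad\eta(0)=0 .
\]
Seen from the body at the end of the transition, the initial thrust is therefore
\[
b_*=Q(1)^\top b_1 .
\]

\section{Statement of the main result}\label{result}
We write $\|\cdot\|_q$ and $\|\cdot\|_{(q,r)}$ for the norms of $L^q$ and of the Lorentz space $L^{q,r}$, over $\Omega$ or $\R^3$ according to the context. The subscript $\sigma$ indicates the usual solenoidal subspaces, and $P$ is the Helmholtz projection. Our convention is $\Div(f\otimes g)=g\cdot\nabla f$ for solenoidal $g$. When needed, $v$ and $v_i$ are extended to $\mathscr B$ by their rigid boundary values, and elements of $L^q_\sigma(\Omega)$ by zero.

Constants $C$ depend only on $\Omega$ and on the exponents involved. Constants $M$, and those implicit in $O(\cdot)$, may also depend on the motion of $\mathscr B$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

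Put $\cL(t)=-\Delta-V\cdot\nabla+\omega\times{}$. Let $T(t,s)$ be the evolution operator of Hansel and Rhandi \cite{HR} for $\partial_tu+P\cL(t)u=0$ with zero boundary values. The operator $T(t,s)P\Div$ is defined by duality. Fix $\phi\in C_0^\infty(B_2)$ with $\phi=1$ on $B_1$, and set
\[
\ell(x,t)=\tfrac12\operatorname{rot}\big[\phi(x)\big(\gamma(t)\times x-|x|^2\omega(t)\big)\big].
\]
This field is solenoidal and equals $V$ on $B_1$. For $u=v-\ell$, the problem becomes
\begin{equation}\label{IE}
u(t)=T(t,0)\big(v_1-\ell(0)\big)-\int_0^tT(t,s)P\big[\partial_s\ell+\cL\ell+\Div(v\otimes v)\big](s)\,ds .
\end{equation}

\begin{definition}
A global solution is a field $v=u+\ell$ such that $u\in C([0,\infty);L^6_\sigma(\Omega))$ and \eqref{IE} holds for all $t\ge0$.
\end{definition}

By \eqref{shortdiv} below, the integral in \eqref{IE} is then a Bochner integral in $L^6_\sigma(\Omega)$.

\begin{theorem}\label{main}
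There is $\delta=\delta(\Omega)>0$ such that, if
\[
D:=\max_{0\le t\le1}\big(|\gamma(t)|+|\omega(t)|\big)\le\delta,
\]
then there is exactly one global solution $v$. It satisfies $\sup_{t\geq 0}\|v(t)\|_{(3,\infty)}\le CD$, and $w=v-v_2$ behaves as follows as $t\to\infty$.
\begin{enumerate}
\item If $b_*\times b_2=0$, then
\begin{equation}\label{rate1}
\|w(t)\|_r=O(t^{-\frac12+\frac3{2r}})\quad(3<r\le\infty),\qquad\|\nabla w(t)\|_3=O(t^{-\frac12}).
\end{equation}
If in addition $b_*\ne b_2$, each of these estimates holds with $\asymp$.
\item If $b_*\times b_2\ne0$, then $\|\nabla w(t)\|_3\asymp t^{-\frac12+\kappa}$ and
\begin{equation}\label{rate2}
\|w(t)\|_r\asymp
\begin{cases}
t^{-\frac12+\frac3{2r}},&3<r<q_0,\\
t^{-\frac12+\kappa}(\log t)^{1/q_0},&r=q_0,\\
t^{-\frac12+\kappa},&q_0<r\le\infty .
\end{cases}
\end{equation}
Here $q_0=3/(2\kappa)$, and $\kappa>0$ is a function of $|b_2|$ alone, with
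\[
\Big|\kappa-\frac{7|b_2|^2}{7680\,\pi^2}\Big|\le C|b_2|^3 .
\]
\item If $b_1=b_2=0$, then $\|w(t)\|_\infty=O(t^{-1})$. If $\omega_1=\omega_2=0$ and $Q(1)^\top\gamma_1\ne\gamma_2$, then $\|w(t)\|_\infty\asymp t^{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{GH} one has $\omega_1=0$ and $(\gamma,\omega)=(1-\psi)(\gamma_1,0)+\psi(\gamma_2,\omega_2)$, with $\psi\in C^1(\R;[0,1])$, and the hypothesis is
\[
|\gamma_1|^{1/2}+|\gamma_2|+|\omega_2|\le\frac{\delta(\varepsilon,\Omega)}{1+\sup|\psi'|}.
\]
Subtracting from \eqref{IE} the formula \eqref{duh} for $\psi u_2$, where $u_2=v_2-\ell(1)$, shows that $u-\psi u_2$ solves the integral form of their problem. It is bounded in $L^{3,\infty}$ and continuous in $L^6$, so the uniqueness part of \cite[Theorem 3.1]{GH} identifies it with their solution. Since $b_1=0$, item 1 proves their conjecture.
\end{remark}

\begin{remark}\label{example}
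Item 2 does occur. Let the Stokes resistance matrix $\mathsf K$ of $\mathscr B$ not be a multiple of the identity, as for a slender spheroid \cite[Chapter 5]{HB}. Choose non-parallel unit vectors $e_1,e_2$ that are not eigenvectors of $\mathsf K$, and $g_i\perp e_i$ with $e_i\cdot\mathsf Kg_i\ne0$. Take $\gamma_i=\varepsilon g_i$, $\omega_i=\varepsilon^2e_i$, and interpolate linearly. As $\varepsilon\to0$, we have $Q(1)\to I$, while Lemma \ref{far} gives $b_i=\varepsilon(e_i\cdot\mathsf Kg_i+o(1))e_i$. Hence $b_*\times b_2\ne0$ for all small $\varepsilon>0$. Starting from rest instead, we get $0=b_*\ne b_2$, so the conjectured rate is optimal in the setting of \cite{GH}.
\end{remark}

\begin{remark}
Item 3 applies whenever each of the two states is at rest or has a wake. In particular, the exact rate in Finn's starting problem is $t^{-1}$. When $b_*=b_2$, we prove a lower bound only in the case stated in item 3. In the other cases with equal thrusts, we do not determine the exact rate.
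\end{remark}

\section{Preparatory results}\label{pre}
We first record what we use from the literature. Let
\[
Y_q=\{f\in L^q_\sigma(\Omega)\cap W^{1,q}_0(\Omega)\cap W^{2,q}(\Omega):\ |x|\nabla f\in L^q(\Omega)\}.
\]

\begin{proposition}[{\cite{HR}, \cite[Section 2]{Hi20}}]\label{evo}
For $1<q<\infty$, $T(t,s)$ is a strongly continuous evolution operator on $L^q_\sigma(\Omega)$, and $\partial_sT(t,s)f=T(t,s)P\cL(s)f$ for $f\in Y_q$. If $f\in Y_2$ and $t>s$, then $T(t,s)f$ lies in $Y_2$, is $C^1$ in $t$ with values in $L^2_\sigma$, and solves the equation. The adjoint $T(t,s)^*$ is the evolution operator from time $0$ to time $t-s$ for the motion $\tau\mapsto-V(\cdot,t-\tau)$.
\end{proposition}

After the transition, the evolution is given by the semigroup $T(t):=T(1+t,1)$.

\begin{proposition}[\cite{Hi18,Hi20,GH21}; see {\cite[Propositions 4.1, 4.2]{GH}}]
Let $|\gamma_2|+|\omega_2|\le1$. For $t>0$ and solenoidal $f$,
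\begin{align}
\|T(t)f\|_{(q,\infty)}+t^{\frac32(\frac1q-\frac1r)}\|T(t)f\|_r&\le C\|f\|_{(q,\infty)},&&1<q<r\le\infty,\label{T1}\\
t^{\frac12+\frac32(\frac1q-\frac1r)}\|T(t)P\Div F\|_r&\le C\|F\|_{(q,\infty)},&&\tfrac32<q<r\le\infty,\label{T2}
\end{align}
\begin{equation}\label{T3}
\|\nabla T(t)f\|_3\le Ct^{-\frac12}\|f\|_3,\qquad\|\nabla T(t)P\Div F\|_3\le Ct^{-\frac98}\|F\|_{(12/5,\infty)} .
\end{equation}
Moreover, for $(q,r)=(\frac32,3)$ and $(q,r)=(\frac{12}5,12)$,
\begin{equation}\label{T4}
\Big\|\int_\tau^tT(t-s)P\Div F(s)\,ds\Big\|_{(r,\infty)}\le C\sup_{\tau<s<t}\|F(s)\|_{(q,\infty)} .
\end{equation}
\end{proposition}
Estimate \eqref{T4} is the dual form of the Yamazaki-type estimate in \cite[Theorem 2.2]{Hi20}.

\begin{proposition}[{\cite[Theorem 1]{GS}, \cite[proof of Lemma 4.1]{GH}}]\label{steady}
For small constant $(\gamma,\omega)$, problem \eqref{NS} has a unique steady solution with
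\begin{equation}\label{st}
\sup_\Omega(1+|x|)|v|+\|\nabla v\|_{W^{1,2}}+\|p\|_{W^{1,2}}\le C(|\gamma|+|\omega|).
\end{equation}
It satisfies $\nabla^2v,\ \nabla p,\ (\omega\times x)\cdot\nabla v\in L^4(\Omega)$.
\end{proposition}
Near $\partial\Omega$, the last assertion is local regularity for the Stokes system. By \eqref{st}, $|b_i|\le CD$.

We shall cut off solenoidal fields in the usual way. Let $\chi$ be smooth and radial, with $\chi=0$ for $|x|\le5/4$ and $\chi=1$ for $|x|\ge7/4$. Put $\chi_\rho=\chi(\cdot/\rho)$, $A_\rho=\{\rho<|x|<2\rho\}$, and
\[
\cC_\rho f=\chi_\rho f-\mathbb B[\nabla\chi_\rho\cdot f],
\]
where $\mathbb B$ is the Bogovskii operator of $A_\rho$. If $f$ is solenoidal with zero flux through spheres, so is $\cC_\rho f$. We have $\|\nabla^{k+1}\mathbb Bg\|_q\le C\|\nabla^kg\|_q$ on $W_0^{k,q}(A_\rho)$, uniformly in $\rho$ \cite[Section III.3]{G}. Hence $\cC_\rho$ is bounded on $L^q$ and on $L^{3,\infty}$, uniformly in $\rho$. Also, $\mathbb B$ is bounded from $W^{1,q'}(A_\rho)^*$ to $L^q$ \cite{GHH}.

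By Proposition \ref{evo}, every $f\in C^1([s,t];L^q_\sigma)\cap C([s,t];Y_q)$ satisfies
\begin{equation}\label{duh}
f(t)=T(t,s)f(s)+\int_s^tT(t,\tau)P(\partial_\tau+\cL)f(\tau)\,d\tau .
\end{equation}
This remains true for $f=\psi(\tau)u_2$, with $\psi\in C^1$ and $u_2=v_2-\ell(1)$, if $\omega(\tau)\in\R\omega_2$ on $[s,t]$. Indeed, $u_2-\cC_\rho u_2\in Y_4$. As $\rho\to\infty$, we have $\cC_\rho u_2\to0$ in $W^{2,4}$ and, $\chi$ being radial, $(\omega_2\times x)\cdot\nabla\cC_\rho u_2\to0$ in $L^4$.

On $\R^3$ define
\[
R(t)f(x)=Q(t)^\top f(Q(t)x+\eta(t)),\qquad R(t,s)=R(t)R(s)^{-1}.
\]
These isometries commute with $\Delta$ and $P$, and $\partial_tR(t)f=(V\cdot\nabla-\omega\times{})R(t)f$. The next lemma frees us from the acceleration. Its proof is a variant of the cut-off construction in \cite{HR}, with the plain Stokes semigroup near the body.

\begin{lemma}\label{short}
Let $D\le1$, $1<q<\infty$, $0<t-s\le1$ and $f\in L^q_\sigma(\Omega)$. With constants independent of the Lipschitz norm of $(\gamma,\omega)$,
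\begin{align}
\|T(t,s)f\|_{W^{\sigma,q}}+\|T(t,s)^*f\|_{W^{\sigma,q}}&\le C(t-s)^{-\sigma/2}\|f\|_q\qquad(0\le\sigma<2),\label{shortW}\\
\|T(t,s)f-R(t,s)e^{(t-s)\Delta}f\|_r&\le C\|f\|_q\qquad(1<r\le q).\label{shortfar}
\end{align}
If $q\le r<\infty$ and $\frac1q-\frac1r<\frac13$, then
\begin{equation}\label{shortdiv}
\|T(t,s)P\Div F\|_r\le C(t-s)^{-\frac12-\frac32(\frac1q-\frac1r)}\|F\|_q .
\end{equation}
\end{lemma}

\begin{proof}
By density, let $f\in C^\infty_{0,\sigma}(\Omega)$. Put $u^0=R(t,s)e^{(t-s)\Delta}f$. Let $(u^1,p^1)$ be the Stokes flow in $\Omega$ with $u^1(s)=f$, zero boundary values and $\int_{A_1}p^1=0$. With $d=u^0-u^1$, set $\mathcal U(t,s)f=u^1+\cC_1d$. Since the Stokes semigroup is analytic, $u^0$, $u^1$ and $\mathcal Uf$ obey the bound in \eqref{shortW}. We have $\mathcal U(s,s)f=f$ and $(\partial_t+\cL)\mathcal Uf+\nabla((1-\chi)p^1)=k$, where
\begin{align*}
k={}&-2\nabla\chi\cdot\nabla d-(\Delta\chi+V\cdot\nabla\chi)d-(1-\chi)(V\cdot\nabla u^1-\omega\times u^1)\\
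&-p^1\nabla\chi-(\partial_t+\cL)\mathbb B[\nabla\chi\cdot d]
\end{align*}
is supported in $\overline{B_2}$.

Fix $\vartheta<1$ with $2\vartheta>1+1/q$. For $\varphi\in C_0^\infty(A_1)^3$ we have $\langle\nabla p^1,\varphi\rangle=\langle\Delta u^1,(I-P)\varphi\rangle$. Integrate by parts, and use the trace theorem and the boundedness of $P$ on $W^{1,q'}(\Omega)$. This gives
\[
\|p^1\|_{L^q(A_1)}\le C\|\nabla p^1\|_{W^{-1,q}(A_1)}\le C\|u^1\|_{W^{2\vartheta,q}} .
\]
Next, $\partial_td=\Delta d+\nabla p^1+V\cdot\nabla u^0-\omega\times u^0$, so the negative-order bound for $\mathbb B$ controls $\partial_t\mathbb B[\nabla\chi\cdot d]$. Altogether, $\|k\|_q\le C(t-s)^{-\vartheta}\|f\|_q$. Thus $K(t,s)f:=Pk$ satisfies $\|K(t,s)f\|_r\le C(t-s)^{-\vartheta}\|f\|_q$ for $1<r\le q$, and \eqref{duh} reads
\[
T(t,s)=\mathcal U(t,s)-\int_s^tT(t,\tau)K(\tau,s)\,d\tau .
\]
Iterating this Volterra equation, we obtain $T(t,s)=\mathcal U(t,s)+\int_s^t\mathcal U(t,\tau)\widetilde K(\tau,s)\,d\tau$, where $\widetilde K(\tau,s)$ has norm at most $C(\tau-s)^{-\vartheta}$ on $L^q_\sigma$. This proves \eqref{shortW} for $T$, and hence for $T^*$ by Proposition \ref{evo}. The Volterra equation now gives \eqref{shortfar}, because $\mathcal Uf-u^0$ is supported in $\overline{B_2}$. Finally, \eqref{shortdiv} follows from \eqref{shortW} by Sobolev embedding and duality.
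\end{proof}

We turn to the steady states. Write $n=x/|x|$. The Landau solution $U^b$ solves $-\Delta U+\Div(U\otimes U)+\nabla p=b\delta_0$, $\Div U=0$ in $\R^3$. It is given by (see, e.g., \cite{KS,KMT})
\[
U^b=\frac2{|x|}\Big[\Big(\frac{1-|e|^2}{(1-e\cdot n)^2}-1\Big)n+\frac{e-(e\cdot n)n}{1-e\cdot n}\Big],\qquad|e|<1,
\]
where $b=16\pi e\,(1+O(|e|^2))$ is an analytic function of $e$, parallel to $e$. Thus $U^{Ob}(Ox)=OU^b(x)$ for orthogonal $O$, and $|U^b-U^{b'}|\le C|b-b'|/|x|$ for small $b,b'$. With $\beta=b/8\pi$, we have $U^b=U_1+U_2+O(|b|^3/|x|)$, where
\begin{equation}\label{U12}
|x|U_1=\beta+(\beta\cdot n)n,\qquad|x|U_2=\tfrac12(\beta\cdot n)\beta+\big((\beta\cdot n)^2-\tfrac12|\beta|^2\big)n .
\end{equation}
For $\frac32<r<3$, scaling gives $\|U^b(\cdot-y)-U^b\|_r\le C|y|^{3/r-1}$. Consequently,
\begin{equation}\label{transl}
U^b(\cdot-y)-U^b\in L^r(\R^3),\qquad e^\Delta U^b-U^b\in L^r(\R^3)\qquad(\tfrac32<r<3).
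\end{equation}
We denote by $S(x,t)$ the kernel of $e^{t\Delta}P$ on $\R^3$. It satisfies $|\nabla^kS|\le C(|x|+\sqrt t)^{-3-k}$.

For pure rotations, item 1 below is essentially known \cite{FH,FGK}. We prove it because the smallness condition must not depend on the position of the axis or on the strength of the wake.

\begin{lemma}\label{far}
Let $v$ be the steady state for a sufficiently small constant motion $(\gamma,\omega)$, with force $N$ and thrust $b$.
\begin{enumerate}
\item $v-U^b\in L^r(\R^3)$ for all $r\in(2,3)$.
\item If $b=0$, then $\|e^{t\Delta}v\|_\infty=O(t^{-1})$ as $t\to\infty$.
\item Let $\omega=0$, $x\in\R^3$, $\theta>0$ and $|e|=1$. As $t\to\infty$, the quantity $t\,e\cdot(e^{t\Delta}v)(x-\theta te)$ tends to $\frac{N\cdot e}{4\pi(|\gamma|+\theta)}$ if $\gamma$ is a positive multiple of $e$, and to $0$ otherwise.
\item As $(\gamma,\omega)\to0$, we have $N=\mathsf K\gamma+\mathsf K'\omega+o(|\gamma|+|\omega|)$. Here $\mathsf K\gamma+\mathsf K'\omega$ is the force for the Stokes problem, and $\mathsf K$ is symmetric and positive definite.
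\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $(\gamma,\omega)\neq0$. If $\omega\ne0$, move the origin to the axis of the motion, which is allowed by \eqref{transl}. Then $V=\xi+\omega\times x$ with $\xi\times\omega=0$. The first alternative in \eqref{thrust} is the case $\xi=0$. With the pressure extended by zero, $v$ solves
\[
\cL v+\Div(v\otimes v)+\nabla p=\mu:=\mathbb T(v,p)\nu\,dS|_{\partial\Omega}+1_{\mathscr B}\,\omega\times V\,dx\quad\text{in }\R^3 .
\]
The total mass $m$ of $\mu$ satisfies $m\cdot\omega=N\cdot\omega$. Let $R(s)$ be the group associated with this constant motion. Testing with $R(-s)e^{s\Delta}\varphi$, $\varphi\in C^\infty_{0,\sigma}(\R^3)$, and integrating in $s$, we get
\begin{equation}\label{rep}
v=\int_0^\infty R(s)e^{s\Delta}P\mu\,ds-\mathcal N(v\otimes v),\qquad\mathcal NF=\int_0^\infty R(s)e^{s\Delta}P\Div F\,ds,
\end{equation}
in the weak sense. Since $R(s)$ is isometric, Yamazaki's estimate \cite{Y}
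\[
\int_0^\infty\|\nabla e^{s\Delta}\varphi\|_{(q',1)}\,ds\le C\|\varphi\|_{(r',1)},\qquad\frac1q=\frac1r+\frac13,\quad\frac32<r<\infty,
\]
shows that $\mathcal N:L^{q,\infty}\to L^{r,\infty}$ is bounded, uniformly in the motion.

\emph{Item 1.} The field $U=U^b$ is invariant under $R(s)$, so it satisfies \eqref{rep} with $b\delta_0$ in place of $\mu$. Hence $d=v-U$ solves
\[
d+\mathcal N(v\otimes d+d\otimes U)=d_1+d_2,
\]
where $d_1$ and $d_2$ are given by the first integral in \eqref{rep} with $\mu$ replaced by $\mu-m\delta_0$ and $(m-b)\delta_0$, respectively.

For $2\le r<3$, the integrand of $d_1$ has $L^r$ norm at most $Ms^{-\frac32(1-\frac1r)}(1+s)^{-\frac12}$. So $d_1\in L^r$. Decomposing $m-b$ into eigenvectors of $\omega\times{}$, we find that the Fourier transform of $d_2$ is bounded by a linear combination of
\[
\big||k|^2-i\xi\cdot k+ij|\omega|\big|^{-1},\qquad j=0,\pm1 .
\]
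The term $j=0$ is absent if $\xi=0$, because then $m-b\perp\omega$. The terms with $j|\omega|\ne0$ are bounded by $M(1+|k|^2)^{-1}$. For $\xi\ne0$, the function $(|k|^2+|\xi\cdot k|)^{-1}$ belongs to $L^{r'}$ when $\frac32<r'<2$. By the Hausdorff--Young inequality, $d_2\in L^r$ for $2<r<3$, and also for $r=2$ if $\xi=0$.

By \eqref{st}, the map $f\mapsto\mathcal N(v\otimes f+f\otimes U)$ has norm at most $1/2$ on $L^{2,\infty}$ and on $L^{3,\infty}$. The same holds on every $L^r$, $2<r<3$, equipped with the interpolation norm. The Neumann series for $d\in L^{3,\infty}$ therefore converges in $L^r$ as well.

\emph{Item 2.} Now $v\in L^{12/5}$, so $F=v\otimes v\in L^{6/5}$. Suppose first that $\xi=0$. By interpolation $\mathcal NF\in L^2$, whence $v\in L^2$ and $F\in L^1$. The integrands of $e^{t\Delta}d_1$ and $e^{t\Delta}\mathcal NF$ are then bounded by $M(t+s)^{-2}$. Also $\|e^{t\Delta}d_2\|_\infty\le Mt^{-3/2}$, because $\widehat{d_2}$ is bounded.

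Suppose next that $\xi\ne0$, and take the $x_3$-axis along $\xi$. The contribution of $\mu$ to $e^{t\Delta}v(x)$ is at most
\[
C\int\!\!\int_0^\infty\big(\big|x_3+|\xi|s-y_3\big|+\sqrt t\big)^{-3}ds\,d|\mu|(y)\le Mt^{-1}.
\]
Put $f(y_3)=\|F(\cdot,y_3)\|_{L^{6/5}(\R^2)}$ and $k_t(\tau)=(|\tau|+\sqrt t)^{-3}$. H\"older's inequality, first in $(y_1,y_2)$ and then in $s$, yields
\begin{equation}\label{nonl}
|e^{t\Delta}\mathcal NF(x)|\le C\int_0^\infty(t+s)^{-\frac13}(k_t*f)(x_3+|\xi|s)\,ds\le Mt^{-\frac76}.
\end{equation}

\emph{Item 3.} Here $\xi=\gamma$ and $m=N$. By \eqref{nonl}, it suffices to consider
\[
t\,e\cdot\int_0^\infty\!\!\int S(x-y-\theta te+\gamma s,\,t+s)\,d\mu(y)\,ds .
\]
If $e\ne\gamma/|\gamma|$, then $|\gamma s-\theta te|\ge(s+t)/M$, and the expression is $O(t^{-1})$. Otherwise, substitute $|\gamma|s=\theta t+\sqrt t\,\tau$. By dominated convergence the limit is $|\gamma|^{-1}\int_\R e\cdot S(\tau e,1+\theta/|\gamma|)N\,d\tau$. The field $SN$ is the heat kernel times $N$ plus a gradient, and the gradient does not contribute to this line integral. This gives the stated value.

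\emph{Item 4.} Take any sequence of motions tending to zero. By \eqref{st}, a subsequence of $(v,p)/(|\gamma|+|\omega|)$ converges weakly in $W^{2,2}_{\rm loc}(\overline\Omega)\times W^{1,2}(\Omega)$ to the unique decaying Stokes flow with the limiting boundary values. The forces converge accordingly. The properties of $\mathsf K$ are classical \cite[Chapter 5]{HB}.
\end{proof}

We next study the linearization at $U=U^b$. Let $E=(I+n\otimes n)/(8\pi|x|)$ be the Stokes fundamental solution. Put $(\Gamma(x)F)_i=\sum_{j,k}\partial_kE_{ij}(x)F_{jk}$, so that $\Gamma*F=E*\Div F$. The kernel $\Gamma$ is odd and homogeneous of degree $-2$. For symmetric $F$,
\begin{equation}\label{Gam}
\Gamma(x)F=\frac{\operatorname{tr}F-3\,n\cdot Fn}{8\pi|x|^2}\,n .
\end{equation}
Define
\[
\cM h=U\otimes h+h\otimes U,\qquad\cG F(x)=\int\big(\Gamma(x-y)-1_{|y|>|x|}\Gamma(-y)\big)F(y)\,dy .
\]
For $|y|\ge2|x|$ we have $|\Gamma(x-y)-\Gamma(-y)|\le C|x||y|^{-3}$. Hence, if $|F(y)|\le|y|^{\sigma-1}$,
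\begin{equation}\label{pot}
\begin{gathered}
|\cG F(x)|\le C|x|^\sigma\quad(|\sigma|\le\tfrac12),\qquad|\Gamma*F(x)|\le C|x|^\sigma\quad(\sigma=-\tfrac14),\\
\int|\Gamma(x-y)-\Gamma(-y)|\,|F(y)|\,dy\le C|x|^\sigma\quad(\sigma=\tfrac14).
\end{gathered}
\end{equation}

\begin{lemma}\label{modes}
Let $b\ne0$ be small and $\beta=b/8\pi$. There are real numbers, depending only on $|b|$,
\begin{equation}\label{lam}
\lambda_\parallel=\tfrac25|\beta|^2+O(|b|^3)>0,\qquad\lambda_\perp=-\tfrac7{60}|\beta|^2+O(|b|^3)<0,
\end{equation}
and a linear map $H$ from $\R^3$ to vector fields, with the following properties. Let either $c\parallel b$ and $\lambda=\lambda_\parallel$, or $c\perp b$ and $\lambda=\lambda_\perp$. Then $h=Hc$ is homogeneous of degree $\lambda$, satisfies $\big|h-|x|^\lambda c\big|\le C|b||c||x|^\lambda$, and
\begin{equation}\label{eig}
h+\cG\cM h=|x|^\lambda c,\qquad\int_{S^2}\Gamma(-n)\cM h\,dS=\lambda c .
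\end{equation}
The map $H$ is equivariant under orthogonal transformations fixing $b$.
\end{lemma}

\begin{proof}
Let $|\lambda|\le1/4$. The operator $\cG\cM$ preserves homogeneity of degree $\lambda$, and so induces an operator on $L^\infty(S^2)$. By \eqref{pot}, its norm is at most $C|b|$. So is its Lipschitz constant in $\lambda$, because $\big|\partial_\lambda|y|^\lambda\big|\le C(|y|^{1/2}+|y|^{-1/2})$. Hence the first equation in \eqref{eig} has a unique homogeneous solution $h$ for every $c\in\R^3$.

Denote the integral in \eqref{eig} by $\Lambda(\lambda)c$. The matrix $\Lambda(\lambda)$ has norm at most $C|b|$ and Lipschitz constant at most $C|b|^2$. It commutes with all orthogonal maps fixing $b$, so it acts as a real scalar $\Lambda_\parallel(\lambda)$ on $\R b$ and as a real scalar $\Lambda_\perp(\lambda)$ on $b^\perp$. Let $\lambda_\parallel$ and $\lambda_\perp$ be the fixed points of these two contractions, and define $H$ by the corresponding solutions $h$. It remains to compute $\Lambda(0)$ up to $O(|b|^3)$.

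Let $\langle\cdot\rangle$ be the mean over $S^2$. By \eqref{Gam},
\[
\Lambda(0)c=\big\langle\big[3(U\cdot n)(h\cdot n)-U\cdot h\big]n\big\rangle .
\]
Here $h=c+h_1+O(|b|^2|c|)$, with $h_1=-\cG F_1$ and $F_1=U_1\otimes c+c\otimes U_1$. Since $F_1$ is even and $\Gamma$ is odd, $h_1=-\lim_{\rho\to\infty}\Gamma*(1_{B_\rho}F_1)$. Thus $h_1$ is a bounded, odd, solenoidal solution of $\Delta h_1-\nabla p=c\cdot\nabla U_1$ in $\R^3$. By Liouville's theorem there is only one such solution. Since $U_1=(\Delta-\nabla\Div)(|x|\beta)$ and $\Delta|x|^3=12|x|$, it is
\[
h_1=\tfrac1{12}\,c\cdot\nabla(\Delta-\nabla\Div)(|x|^3\beta)=\tfrac14\big[3c_n\beta-\beta_nc-(\beta\cdot c)n+\beta_nc_nn\big],
\]
where $c_n=c\cdot n$ and $\beta_n=\beta\cdot n$. The pair $(U_1,c)$ does not contribute to $\Lambda(0)c$, by parity. From \eqref{U12} we obtain, on $S^2$,
\begin{align*}
3(U_1\cdot n)(h_1\cdot n)-U_1\cdot h_1&=\tfrac72\beta_n^2c_n-\tfrac34(\beta\cdot c)\beta_n-\tfrac34|\beta|^2c_n,\\
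3(U_2\cdot n)c_n-U_2\cdot c&=\tfrac72\beta_n^2c_n-\tfrac12(\beta\cdot c)\beta_n-|\beta|^2c_n .
\end{align*}
Now $\langle c_nn\rangle=c/3$ and $\langle\beta_n^2c_nn\rangle=\big(|\beta|^2c+2(\beta\cdot c)\beta\big)/15$. Therefore, up to $O(|b|^3|c|)$,
\[
\Lambda(0)c=\big(\tfrac7{15}-\tfrac7{12}\big)|\beta|^2c+\big(\tfrac{14}{15}-\tfrac5{12}\big)(\beta\cdot c)\beta=-\tfrac7{60}|\beta|^2c+\tfrac{31}{60}(\beta\cdot c)\beta .
\]
This proves \eqref{lam}.
\end{proof}

The existence part of the next lemma is due to Kang, Miura and Tsai \cite{KMT}. The new point is item 2.

\begin{lemma}\label{profile}
Let $\varepsilon=|b_*|+|b|$ be small, $U=U^b$ and $a=U^{b_*}-U$. The equation
\begin{equation}\label{Zeq}
Z(t)=e^{t\Delta}a-\int_0^te^{(t-s)\Delta}P\Div(\cM Z+Z\otimes Z)(s)\,ds
\end{equation}
on $\R^3$ has a solution $Z(x,t)=t^{-1/2}z(x/\sqrt t)$, smooth for $x\ne0$, with $|Z|\le C\varepsilon/|x|$ and the following properties, where $k\ge0$ is arbitrary.
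\begin{enumerate}
\item $|\nabla^kz|\le M_k|x|^{-1-k}$ for $|x|\ge1$, and $z-e^\Delta a\in L^r$ for $\frac32<r<3$. If $b_*\ne b$, then $z\ne0$.
\item If $b=0$, then $z$ is smooth in $\R^3$. If $b\ne0$, then $|\nabla^kz|\le M_k|x|^{\lambda-k}$ for $|x|\le1$, where $\lambda=\lambda_\parallel$ if $b_*\times b=0$ and $\lambda=\lambda_\perp$ otherwise. In the latter case, $|z(x)|\asymp|x|^{\lambda_\perp}$ as $x\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} Let $[Z]=\sup|x|^{1/4}(|x|+\sqrt t)^{3/4}|Z(x,t)|$. Then $[e^{t\Delta}a]\le C|b_*-b|$. We claim that
\[
\int_0^t\!\!\int\frac{dy\,ds}{(|x-y|+\sqrt{t-s})^4\,|y|^{5/4}(|y|+\sqrt s)^{3/4}}\le C\min\big\{|x|^{-1},\,|x|^{-\frac14}t^{-\frac38}\big\}.
\]
For the first bound, drop $\sqrt s$ and integrate in $s$, which leaves $C|x|^{-2}*|x|^{-2}$. For the second, replace $|y|+\sqrt s$ by $\sqrt s$ and integrate in $y$. This leaves $C\int_0^t(t-s)^{-1/2}(|x|+\sqrt{t-s})^{-5/4}s^{-3/8}ds$, which we split at $t/2$.

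Thus \eqref{Zeq} is solved by contraction in a ball $[Z]\le C\varepsilon$. By uniqueness, $Z$ is self-similar, and it is axisymmetric about $b$ if $b\neq0$ and $b_*\times b=0$. Let $z',a'$ correspond to another vector $b_*'$ with $|b_*'|\le\varepsilon$, and to the same $b$. Put
\[
\varepsilon'=|b_*-b_*'|,\qquad d=z-z',\qquad\tilde d=d-e^\Delta(a-a').
\]
The same estimates give
\begin{equation}\label{diff}
|z|+|z'|\le C\varepsilon|x|^{-\frac14},\qquad|d|\le C\varepsilon'|x|^{-\frac14},\qquad|\tilde d|\le C\varepsilon\varepsilon'|x|^{-\frac14}.
\end{equation}

\emph{Step 2: item 1.} The tensor $F=\cM Z+Z\otimes Z$ is bounded by $C|x|^{-2}$. So the integrand in \eqref{Zeq} has $L^r$ norm at most $C(t-s)^{-\frac32+\frac3{2r}}$, and $z-e^\Delta a\in L^r$ for $\frac32<r<3$. By \eqref{transl}, $z-a\in L^r$. Hence $z\ne0$ unless $a=0$.

Next, split $F$ by a cut-off that equals $1$ on an annulus around $S^2$. On a smaller annulus, $e^{t\Delta}a$ and the contribution of the outer part of $F$ have all $x$-derivatives bounded on bounded time intervals. The contribution of the inner part gains any number less than one of H\"older derivatives. Iterating, we bound $\nabla^kZ$ on $S^2$ for bounded $t$. By self-similarity, $z$ is smooth for $x\neq0$ and satisfies the stated estimate for $|x|\ge1$.

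\emph{Step 3: a local decomposition.} Let $X_\sigma$ be the space of fields on $B_1$ with finite norm $\sup|x|^{-\sigma}|f|$. Put $\mathcal X=\R^3\oplus X_{1/4}\subset X_{-1/4}$ and $\cK f=\Gamma*(1_{B_1}\cM f)$. By \eqref{pot}, $\cK$ has norm at most $C|b|$, both on $X_{-1/4}$ and from $X_{1/4}$ to $\mathcal X$. In particular, $I+\cK$ is injective on $X_{-1/4}$.

If $b=0$, set $Hc=c$. Otherwise, for $h$ as in \eqref{eig}, homogeneity gives $\int_{|x|<|y|<1}\Gamma(-y)\cM h\,dy=(1-|x|^\lambda)c$. So in both cases
\[
(I+\cK)Hc=c-\int_{|y|>1}\big(\Gamma(x-y)-\Gamma(-y)\big)\cM Hc\,dy .
\]
By \eqref{pot}, the last term has norm at most $C|b||c|$ in $X_{1/4}$. Thus the map $c+\zeta\mapsto(I+\cK)(Hc+\zeta)$ differs from the identity on $\mathcal X$ by at most $C|b|$, and is invertible. We conclude that, if $f\in X_{-1/4}$ and $g=(I+\cK)f\in\mathcal X$, then there is a unique decomposition
\begin{equation}\label{dec}
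f=Hc+\zeta,\qquad\zeta\in X_{1/4},\qquad\text{and}\quad|c-g(0)|\le C|b|\,\|g\|_{\mathcal X}.
\end{equation}

\emph{Step 4: the coefficient $c$.} By self-similarity, in the sense of distributions on $\R^3$,
\[
-\Delta\tilde d+\nabla p=-\Div\big(\cM d+d\otimes z+z'\otimes d-\tfrac12\tilde d\otimes x\big)-\tilde d .
\]
Let $F=1_{B_2}\big(1_{|x|>1}\cM d+d\otimes z+z'\otimes d-\tfrac12\tilde d\otimes x\big)$. By \eqref{diff}, $|F|\le C\varepsilon\varepsilon'|x|^{-3/4}$. Hence $\Gamma*F$ and $E*(1_{B_2}\tilde d)$ have norm at most $C\varepsilon\varepsilon'$ in $\mathcal X$. The field
\[
\tilde d+\cK d+\Gamma*F+E*(1_{B_2}\tilde d)
\]
solves the homogeneous Stokes system in $B_2$, so it is biharmonic there. Its $C^1(\overline{B_1})$ norm is thus controlled by its $L^1(B_2)$ norm, which is at most $C\varepsilon\varepsilon'$. It follows that
\[
\|(I+\cK)d-e^\Delta(a-a')\|_{\mathcal X}\le C\varepsilon\varepsilon' .
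\]
We have $\|e^\Delta(a-a')\|_{\mathcal X}\le C\varepsilon'$ and $|a-a'-E(b_*-b_*')|\le C\varepsilon\varepsilon'/|x|$. Also $(e^\Delta E)(0)=I/(6\pi^{3/2})$. So \eqref{dec} applies to $d$, and its coefficient satisfies
\begin{equation}\label{coef}
\Big|c(d)-\frac{b_*-b_*'}{6\pi^{3/2}}\Big|\le C\varepsilon|b_*-b_*'| .
\end{equation}

\emph{Step 5: item 2.} The choice $b_*'=b$ gives $z'=0$, so $z=Hc+\zeta$ with $\zeta\in X_{1/4}$. If $b=0$, then $z$ is bounded, and hence smooth by interior regularity.

Let $b\ne0$. If $b_*\times b=0$, axial symmetry and the uniqueness of \eqref{dec} force $c\parallel b$. Hence $|z|\le M|x|^{\lambda_\parallel}$ in $B_1$. If $b_*\times b\ne0$, let $b_*'$ be the orthogonal projection of $b_*$ onto $\R b$. Then $c(z')\parallel b$, and \eqref{coef} shows that $c(z)$ has a nonzero component orthogonal to $b$. Since $\lambda_\perp<0<\lambda_\parallel$, we get $|z|\asymp|x|^{\lambda_\perp}$ near $0$.

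Finally, for $0<\rho\le1$, the fields $z_\rho=\rho^{-\lambda}z(\rho\,\cdot)$ are uniformly bounded on $\{\frac12<|x|<2\}$ and solve
\[
-\Delta z_\rho+\nabla p+\Div(\cM z_\rho+\rho^{1+\lambda}z_\rho\otimes z_\rho)=\tfrac12\rho^2(z_\rho+x\cdot\nabla z_\rho).
\]
Interior estimates for the Stokes system give the bounds on $\nabla^kz$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
In this section $D$ is small, depending only on $\Omega$. We first construct the solution, without any decay.

\begin{lemma}\label{exist}
There is exactly one global solution. It satisfies
\begin{equation}\label{bound}
\|v(t)\|_{(3,\infty)}+\|v(t)\|_{(12,\infty)}\le CD\quad(t\ge0),\qquad\|v(t)\|_\infty\le CD\quad(t\ge2),
\end{equation}
and, for $t\ge\tau\ge1$,
\begin{equation}\label{weq}
w(t)=T(t-\tau)w(\tau)-\int_\tau^tT(t-s)P\Div(v\otimes v-v_2\otimes v_2)\,ds .
\end{equation}
Moreover,
\begin{equation}\label{pers}
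v(1)-R(1)e^\Delta v_1\in L^r,\qquad w(2)-R(2,1)e^\Delta w(1)\in L^r
\end{equation}
for $\frac32<r\le3$, and for $1<r\le3$ if $b_1=b_2=0$.
\end{lemma}

\begin{proof}
Let first $t\le1$ and $q\in\{3,6,12\}$. We claim that
\begin{equation}\label{accel}
\Big\|\int_0^tT(t,s)P\partial_s\ell\,ds\Big\|_q\le CD .
\end{equation}
Write $\ell=\sum_{k=1}^6c_k(s)\ell_k$, where the $c_k$ are the components of $(\gamma,\omega)$. We have $P\ell_k\in W^{1,r}(\Omega)$ for all $r\in(1,\infty)$. For large $|x|$, $P\ell_k$ is the gradient of a harmonic function with zero flux, hence $O(|x|^{-3})$. Given $\varphi_0\in C^\infty_{0,\sigma}(\Omega)$, put $\varphi(s)=T(t,s)^*\varphi_0$ and $m_k(s)=\langle P\ell_k,\varphi(s)\rangle$. By Proposition \ref{evo},
\[
m_k'=\langle\nabla P\ell_k,\nabla\varphi\rangle-\int_{\partial\Omega}P\ell_k\cdot\partial_\nu\varphi\,dS+\langle P\ell_k,V\cdot\nabla\varphi-\omega\times\varphi\rangle .
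\]
Take $\sigma\in(1+1/q',2)$. By \eqref{shortW}, $|m_k|\le C\|\varphi_0\|_{q'}$ and $|m_k'(s)|\le C(t-s)^{-\sigma/2}\|\varphi_0\|_{q'}$. Integration by parts in $\int_0^tc_k'm_k\,ds$ now proves \eqref{accel}.

The field $\cL\ell$ has compact support and is bounded by $CD$. By \eqref{st}, \eqref{shortW} and interpolation, the first term in \eqref{IE} has norm at most $CD$ in $L^{3,\infty}\cap L^{12}$. By \eqref{shortdiv},
\[
\|T(t,s)P\Div(f\otimes g)\|_q\le C(t-s)^{-7/8}\|f\|_6\|g\|_6 .
\]
So \eqref{IE} is solved by contraction in $C([0,1];L^6_\sigma)$, and the solution has norm at most $CD$ in $L^{3,\infty}\cap L^{12}$. The same estimate and the singular Gronwall lemma give uniqueness on successive unit intervals.

For $t\ge1$, subtract from \eqref{IE} the formula \eqref{duh} for $u_2$. This shows that \eqref{IE} is equivalent to \eqref{weq} with $\tau=1$. Let $|\!|\!|w|\!|\!|=\sup_{t\ge1}\big(\|w\|_{(3,\infty)}+\|w\|_{(12,\infty)}\big)$. The tensor
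\[
v\otimes v-v_2\otimes v_2=v_2\otimes w+w\otimes v_2+w\otimes w
\]
has norm at most $C(D+|\!|\!|w|\!|\!|)|\!|\!|w|\!|\!|$ in $L^{3/2,\infty}$, $L^{12/5,\infty}$ and $L^{6,\infty}$, and differences are estimated likewise. By \eqref{T1} and \eqref{T4}, contraction gives a solution $w\in C([1,\infty);L^6_\sigma)$ with $|\!|\!|w|\!|\!|\le CD$. By \eqref{T2},
\begin{equation}\label{Tinf}
\|T(t)P\Div F\|_\infty\le C\min\{t^{-\frac34},t^{-\frac98}\}\big(\|F\|_{(6,\infty)}+\|F\|_{(12/5,\infty)}\big),
\end{equation}
which completes the proof of \eqref{bound}.

Finally, let $1<r\le3$. By \eqref{shortfar} and \eqref{shortdiv}, $v(t)-R(t)e^{t\Delta}v_1$ is bounded in $L^r$ on $[0,1]$ whenever $v$ is bounded in $L^{2r}$ there. By \eqref{bound} this holds for $r>3/2$. If $b_1=0$, this conclusion and Lemma \ref{far} show that $v$ is bounded in $L^q$ on $[0,1]$ for every $q\in(2,6]$. Then every $r\in(1,3]$ is admissible. The same argument applied to \eqref{weq} on $[1,2]$ gives the second part of \eqref{pers}.
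\end{proof}

From now on we measure time from the end of the transition: we write $v(t),w(t)$ for $v(1+t),w(1+t)$, and put $R_2(t)=R(1+t,1)$. If $b_2\ne0$, we also move the origin to the axis of the final motion. Then $R_2(t)$ is a rotation about the origin that leaves $U=U^{b_2}$ invariant. Neither change affects the constants $C$ or the assertions to be proved. Fix $\rho$ with $\mathscr B\subset B_\rho$. Put $\kappa=-\lambda_\perp/2$, computed at $b=b_2$, if $b_*\times b_2\ne0$, and $\kappa=0$ otherwise. We may assume $\kappa<1/10$.

We use two comparison flows.
\begin{itemize}
\item[(A)] In all cases: $Z$ is given by Lemma \ref{profile} with $b=b_2$, and $\alpha=\frac12-\kappa$.
\item[(B)] If $b_1=b_2=0$: $Z(t)=e^{t\Delta}w(0)$, and $\alpha=1$.
\end{itemize}
For either choice and $t\ge1$, set
\[
\widehat Z(t)=R_2(t)Z(t),\qquad W=\cC_\rho\widehat Z,\qquad\tilde v=v_2+W,\qquad y=w-W .
\]

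\begin{lemma}\label{compare}
We have $\|\tilde v(t)\|_{(3,\infty)}\le CD$, $\|W(t)\|_\infty\le Mt^{-\alpha}$, and
\begin{equation}\label{yeq}
y(t)=T(t-1)y(1)-\int_1^tT(t-s)P\Div F\,ds,\qquad F=F_0+y\otimes v+\tilde v\otimes y,
\end{equation}
where $\|F_0(t)\|_r\le M_rt^{-\alpha}$ for $2<r\le6$. In case {\rm(A)}, $y(1)\in L^{12/5}\cap L^\infty$ and
\[
\|\nabla W(t)\|_3+\|\Div F_0(t)\|_3\le Mt^{-\alpha}.
\]
In case {\rm(B)}, $y(1)\in L^{4/3}\cap L^\infty$ and $\tilde v$ is bounded in $L^{8/3}$.
\end{lemma}

\begin{proof}
The first bound holds because $\cC_\rho$ is bounded on $L^{3,\infty}$ uniformly in $\rho$.

(A) By Lemma \ref{profile} and scaling, $\widehat Z$, $\partial_t\widehat Z$ and their spatial derivatives are $O(t^{-\alpha})$ on $A_\rho$, and
\[
\|\widehat Z\|_{L^\infty(|x|>\rho)}+\|\nabla\widehat Z\|_{L^3(|x|>\rho)}\le Mt^{-\alpha}.
\]
When $b_2\ne0$ and $\kappa=0$, we use here that $\lambda_\parallel>0$, which gives $z\in L^\infty$ and $\nabla z\in L^3$. The bounds on $W$ follow. Also $W\in C^1([1,\infty);L^4_\sigma)\cap C([1,\infty);Y_4)$.

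For $|x|>\rho$, the field $\widehat Z$ solves $(\partial_t+\cL)\widehat Z+\Div(\cM\widehat Z+\widehat Z\otimes\widehat Z)+\nabla\hat p=0$. Normalize $\hat p$ to have mean zero on $A_\rho$. The equation shows that $\hat p$ and $\nabla\hat p$ are $O(t^{-\alpha})$ on $A_\rho$, and that $\nabla(\chi_\rho\hat p)\in L^4$. Therefore
\[
g:=(\partial_t+\cL)W+\Div(\cM W+W\otimes W)+\nabla(\chi_\rho\hat p)
\]
is supported in $\overline{A_\rho}$ and bounded by $Mt^{-\alpha}$. Write $g=\Div G$ with $G=\nabla\Delta^{-1}g$, so that $|G|\le Mt^{-\alpha}(1+|x|)^{-2}$. Subtracting \eqref{duh} for $W$ from \eqref{weq}, we obtain \eqref{yeq} with
\[
F_0=G+(v_2-U)\otimes W+W\otimes(v_2-U).
\]
On $\{|x|>\rho\}$ we have $v_2-U\in L^r$ for $2<r\le\infty$ and $\nabla(v_2-U)\in L^3$, by Lemma \ref{far} and \eqref{st}. This gives the bounds on $F_0$ and $\Div F_0$.

The field $R(1)U^{b_1}$ is a translate of $U^{b_*}$. Hence $w(0)-a\in L^{12/5}$, by \eqref{pers}, Lemma \ref{far} and \eqref{transl}. The second part of \eqref{pers} and $z-e^\Delta a\in L^{12/5}$ now give $y(1)\in L^{12/5}$.

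(B) By \eqref{pers},
\begin{equation}\label{w0}
w(0)-\big(R(1)e^\Delta v_1-v_2\big)\in L^{4/3}\cap L^3 .
\end{equation}
So, by Lemma \ref{far}, $Z$ is bounded in $L^r$ for $2<r\le6$, and $\|Z(t)\|_\infty\le Mt^{-1}$. By the semigroup property the latter bound holds for all derivatives of $Z$ too. Hence $g=(\partial_t+\cL)W$ is supported in $\overline{A_\rho}$ and bounded by $Mt^{-1}$. Formula \eqref{duh} holds for $W$, as one sees by approximating $w(0)$ in $L^4_\sigma$ with test fields. We obtain \eqref{yeq} with $F_0=G+v_2\otimes W+W\otimes v_2+W\otimes W$, which has the required bound. Finally, $y(1)\in L^{4/3}$ by \eqref{pers}.
\end{proof}

\begin{lemma}\label{remainder}
In both cases, $\|y(t)\|_{(12,\infty)}+\|y(t)\|_\infty\le Mt^{-\alpha}$ for $t\ge1$. In case {\rm(A)}, also $y(t)\in W^{1,3}_0(\Omega)$ and $\|\nabla y(t)\|_3\le Mt^{-\alpha}$ for $t\ge2$.
\end{lemma}

\begin{proof}
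Let $\theta=\min\{\alpha,\frac{15}{16}\}$ and $\Phi_\theta(t)=\sup_{1\le s\le t}s^\theta\|y(s)\|_{(12,\infty)}$. This is finite, because $y$ is bounded in $L^{3,\infty}\cap L^\infty$. By \eqref{T1}, the first term of \eqref{yeq} is $O(t^{-\alpha})$ in $L^{12,\infty}$, and also in $L^\infty$ for $t\ge2$. By the weak H\"older inequality,
\begin{equation}\label{Fest}
\|F(s)\|_{(12/5,\infty)}\le Ms^{-\alpha}+CD\|y(s)\|_{(12,\infty)} .
\end{equation}
In \eqref{yeq}, use \eqref{T2} for $s<t/2$, where the kernel is $C(t-s)^{-1}$, and \eqref{T4} for $s>t/2$. We get $\Phi_\theta(t)\le M+CD\,\Phi_\theta(t)$, with $C$ independent of $\theta\le15/16$. So $\Phi_\theta$ is bounded. This proves the $L^{12,\infty}$ estimate in case (A).

In case (B), \eqref{T1}, \eqref{T2} and \eqref{Fest} now give
\[
\|y(t)\|_{(8/3,\infty)}\le M+M\int_1^t(t-s)^{-\frac9{16}}s^{-\frac{15}{16}}ds\le M .
\]
Thus $\tilde v$ and $v=\tilde v+y$ are bounded in $L^{8/3,\infty}$, and $\|F(s)\|_{(24/11,\infty)}\le Ms^{-15/16}$. By \eqref{T2} with $(q,r)=(\frac{24}{11},12)$, the part $s<t/2$ of the integral in \eqref{yeq} has $L^{12}$ norm at most $Mt^{-17/16}t^{1/16}=Mt^{-1}$. Treating $s>t/2$ as before, we find $\Phi_1\le M+CD\,\Phi_1$. So $\Phi_1$ is bounded.

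In both cases it follows that $\|F(s)\|_{(12/5,\infty)}+\|F(s)\|_{(6,\infty)}\le Ms^{-\alpha}$. Since $\alpha\le1$, \eqref{Tinf} yields the $L^\infty$ estimate.

For the gradient in case (A), put $t_-=\max\{1,t-1\}$, $\varpi(t)=\min\{(t-1)^{1/2},(t-1)^\alpha\}$, and
\[
\mathcal Jf(t)=\int_{t_-}^tT(t-s)P\Div(f\otimes v)\,ds .
\]
Then \eqref{yeq} reads
\begin{align*}
(y+\mathcal Jy)(t)={}&T(t-1)y(1)-\int_1^{t_-}T(t-s)P\Div F\,ds\\
&-\int_{t_-}^tT(t-s)P(\Div F_0+y\cdot\nabla\tilde v)\,ds .
\end{align*}
The right-hand side takes values in $W^{1,3}_0(\Omega)$. By \eqref{T3} and the estimates already proved, its gradient has $L^3$ norm at most $M/\varpi(t)$.

Fix $\tau>1$. We have $y\in L^\infty(1,\tau;L^3)$ by \eqref{yeq} and \eqref{shortdiv}. Recall that $\|v\|_\infty\le CD$ and $\Div(f\otimes v)=v\cdot\nabla f$. By \eqref{shortdiv} and \eqref{T3}, $\mathcal J$ multiplies each of $\sup_{(1,\tau)}\|f\|_3$ and $\sup_{(1,\tau)}\varpi\|\nabla f\|_3$ by at most $CD\le1/2$, uniformly in $\tau$. The Neumann series for $(I+\mathcal J)^{-1}$ therefore gives $y(t)\in W^{1,3}_0(\Omega)$ and $\varpi(t)\|\nabla y(t)\|_3\le M$.
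\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and the uniform bound are contained in Lemma \ref{exist}. The expansion of $\kappa$ follows from \eqref{lam}.

\emph{Items 1 and 2.} We use (A), with $q_0=\infty$ if $\kappa=0$. Lemmas \ref{compare} and \ref{remainder} give $\|w(t)\|_\infty+\|\nabla w(t)\|_3=O(t^{-\alpha})$. For $3<r<\infty$, scaling gives
\begin{equation}\label{Wr}
\|W(t)\|_r=t^{-\frac12+\frac3{2r}}\|z\|_{L^r(|x|>2\rho/\sqrt t)}+O(t^{-\alpha}).
\end{equation}
By Lemma \ref{remainder}, $\|y(t)\|_r=O(t^{-\alpha})$ for $r>12$. This is $o(t^{-\frac12+\frac3{2r}})$ if $12<r<q_0$. Interpolation with the bound in $L^{3,\infty}$ extends the latter estimate to $3<r<q_0$. Hence
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac12-\frac3{2r}}\|w(t)\|_r=\|z\|_r<\infty\qquad(3<r<q_0),
\end{equation}
and the limit is positive if $b_*\ne b_2$. The remaining lower bounds in item 1 follow from \eqref{limit} and
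\[
\|w\|_{12}^2\le\|w\|_6\|w\|_\infty,\qquad\|w\|_{12}^2\le C\|w\|_6\|\nabla w\|_3 .
\]

Now let $\kappa>0$, so that $|z(x)|\asymp|x|^{-2\kappa}$ near $0$. Then \eqref{Wr} gives the case $r=q_0$ of \eqref{rate2}, and the upper bounds for $q_0<r<\infty$. Moreover, there is $c_0>0$ such that, for each $L\ge2\rho$ and all large $t$,
\[
|W(x,t)|\ge c_0L^{-2\kappa}t^{-\alpha}\qquad\text{on }A_L .
\]
By the $L^{12,\infty}$ estimate, the mean of $|y(t)|$ over $A_L$ is at most $ML^{-1/4}t^{-\alpha}$, with $M$ independent of $L$. Since $2\kappa<1/4$, we can fix $L$ so large that $\|w(t)\|_{L^1(A_L)}\asymp t^{-\alpha}$. This proves the lower bounds for $q_0<r\le\infty$. As $w$ vanishes on $\partial\Omega$, Poincar\'e's inequality on $\Omega\cap B_{2L}$ gives the lower bound for $\|\nabla w\|_3$.

\emph{Item 3.} We use (B). The upper bound follows from Lemmas \ref{compare} and \ref{remainder}. These lemmas also show that $w-\widehat Z=y+(W-\widehat Z)$ is $O(t^{-1})$ in $L^{12,\infty}(\R^3)$. Therefore
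\begin{equation}\label{low}
\|w(t)\|_\infty\ge\|e^{t\Delta}w(t)\|_\infty\ge\|Z(2t)\|_\infty-Mt^{-9/8}.
\end{equation}
Let $\omega_1=\omega_2=0$ and $\gamma_*=Q(1)^\top\gamma_1\ne\gamma_2$. By \eqref{w0} and items 3 and 4 of Lemma \ref{far}, for $|e|=1$ and $\theta>0$,
\[
\lim_{t\to\infty}t\,e\cdot Z(-\theta te,t)=\frac{k_1(e)}{|\gamma_*|+\theta}-\frac{k_2(e)}{|\gamma_2|+\theta}.
\]
Here $k_1(e)>0$ if $\gamma_*$ is a positive multiple of $e$, and $k_1(e)=0$ otherwise. The same holds for $k_2(e)$ and $\gamma_2$.

If $\gamma_*$ and $\gamma_2$ are not positive multiples of one another, we can choose $e$ so that exactly one term is nonzero. If they are, then $|\gamma_*|\ne|\gamma_2|$, and for their common direction $e$ the two terms cannot agree for all $\theta$. In either case, $\liminf_{t\to\infty}t\|Z(t)\|_\infty>0$. By \eqref{low}, $\|w(t)\|_\infty\asymp t^{-1}$.
\end{proof}

\end{document}
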